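\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\IN}{IN}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\spi}{sp}
\newcommand{\Icc}{{\mathcal I}}
\newcommand{\kk}{\Bbbk}
\newcommand{\wti}{\widetilde}

\begin{document}

\title[Asymptotic depth of invariant chains: a short proof]{A short proof of the asymptotic depth formula for invariant chains of edge ideals}
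\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoa, Hoang, Le, Nguyen and Nguyen found a formula for the eventual depth along an $\Inc$-invariant chain of edge ideals. We give a short proof of their theorem, with the same range of validity, from the depth lemma and Hochster's formula. One case is settled by an induction on intervals of vertices, and the other by mapping the independence complex onto the boundary of a triangle. When the sparsity index is at least two, the second argument also lowers the threshold from $3r$ to the optimal value $2r-4$, where $r$ is the stability index.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and write $R_n=\kk[x_1,\dots,x_n]$. We consider chains $\Icc=(I_n)_{n\ge1}$ of ideals $I_n\subseteq R_n$ that are invariant under the monoid $\Inc$ of strictly increasing self-maps of the positive integers. By a theorem of Cohen \cite{Co67} (see also \cite{AH07,HS12}), such a chain is eventually generated by one of its members under this action. Le, Nagel, Nguyen and R\"omer \cite{LNNR20,LNNR21} conjectured that the projective dimension and the regularity of $I_n$ are linear in $n$ for $n\gg0$.

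Both conjectures hold for edge ideals. Regularity was treated by Hoang, Nguyen and Tran \cite{HNT}. Projective dimension, or equivalently depth, was treated by Hoa, Hoang, Le, Nguyen and Nguyen \cite{HHLNN}. More recent papers study combinatorial invariants \cite{HKL} and Cohen--Macaulayness \cite{AGJ} along these chains. Our purpose is to give a short proof of the main result of \cite{HHLNN}, which reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{HHLNN}}]
\label{thm.main}
Let $\Icc=(I_n)_{n\ge1}$ be an $\Inc$-invariant chain of eventually nonzero edge ideals, and let $r$ be its stability index. Suppose that each of $x_1$ and $x_r$ divides a minimal monomial generator of $I_r$. Put
\[
j_q=\max\{j\mid x_1x_j\in I_r\},\qquad
\spi(\Icc)=\min\{j-i\mid i<j,\ x_ix_j\in I_r\}.
\]
Then for every $n\ge 3r$,
\[
\depth(R_n/I_n)=
\begin{cases}
\spi(\Icc)&\text{if } j_q=r,\\
\min\{\spi(\Icc),2\}&\text{if } j_q<r.
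\end{cases}
\]
\end{thm}

The proof in \cite{HHLNN}, the only one known to us, starts from Takayama's formula. For $j_q=r$, it combines a linear resolution theorem from \cite{HNT} with an analysis of all small independent sets of the graph $G_n$ of $I_n$. For $j_q<r$, it computes the first homology of the independence complex $\IN(G_n)$ by induction over auxiliary chains. That computation rests on the weak chordality of certain subgraphs, a formula for the projective dimension of weakly chordal graphs, and a further double induction in an appendix.

We replace these arguments with two observations.
\begin{enumerate}
\item Let $j_q=r$. In an interval of vertices, the non-neighbors of the last vertex form either an independent set or a shorter interval. The depth lemma then bounds the depth from below on all intervals by one induction.
\item Let $j_q<r$ and $\spi(\Icc)\ge2$. The vertex set splits into three intervals such that no independent set meets all three. So $\IN(G_n)$ maps to the boundary of a triangle, and the cycle $1,2,\dots,n,1$ goes once around it.
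\end{enumerate}
The second observation is valid for all $n\ge 2r-4$. This improves the range in Theorem~\ref{thm.main} in that case, and Example~\ref{ex.sharp} shows that the new range is optimal. The description of all homology groups of $\IN(G_n)$ in \cite[Theorem 1.4]{HHLNN} is neither used nor reproved here.

Several ingredients come from earlier work, and we prove them again where they are needed. The description of the edges of $G_n$ is \cite[Lemma 3.3]{HNT}. Three ideas are taken from \cite{HHLNN}: bounding the depth by a maximal independent set of consecutive vertices (Theorem 4.4 there), connecting $\IN(G_n)$ by the path $1,\dots,n$ (Theorem 4.5), and detecting depth two by the first homology (Proposition 6.2). The two implications in the proof of Lemma~\ref{lem.interval} are the north and west moves of \cite[Lemma 3.7]{HHLNN}. Induction by deleting a vertex or its neighborhood is a standard technique for edge ideals; see, e.g., \cite{DS}.

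The paper is arranged as follows. Section~\ref{sec.prelim} recalls two general facts about depth, and Section~\ref{sec.chains} describes the graphs $G_n$. Section~\ref{sec.bound} bounds the depth by $\spi(\Icc)$. The two cases of Theorem~\ref{thm.main} are proved in Sections~\ref{sec.max} and~\ref{sec.min}.

\section{Preliminaries}
\label{sec.prelim}

An \emph{interval} is a possibly empty set of consecutive integers. We write $[k,l]=\{k,\dots,l\}$ and $[n]=[1,n]$. In this section, $G$ is a simple graph on $[n]$ with $n\ge1$. For a vertex $l$, the set consisting of $l$ and its neighbors is denoted by $N[l]$.

\subsection{Deleting a vertex}

For $U\subseteq[n]$, set
\[
S_U=\kk[x_k\mid k\in U],\qquad
I_U=\langle x_kx_l\mid k,l\in U,\ \{k,l\}\in E(G)\rangle,\qquad
d(U)=\depth(S_U/I_U).
\]
Thus $I_{[n]}$ is the edge ideal of $G$. If $U$ is independent, then $I_U=0$ and $d(U)=|U|$.

\begin{lem}
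\label{lem.delete}
If $l\in U\subseteq[n]$, then
$d(U)\ge\min\{d(U\setminus\{l\}),\ d(U\setminus N[l])+1\}$.
\end{lem}

\begin{proof}
Put $U'=U\setminus\{l\}$ and $L=U\setminus N[l]$. In the exact sequence
\[
0\longrightarrow S_U/(I_U:x_l)\xrightarrow{\ x_l\ } S_U/I_U\longrightarrow S_U/(I_U+\langle x_l\rangle)\longrightarrow0,
\]
the outer terms are $(S_L/I_L)[x_l]$ and $S_{U'}/I_{U'}$. Their depths are $d(L)+1$ and $d(U')$. By the depth lemma \cite[Proposition 1.2.9]{BH}, the depth of the middle term is at least the smaller of these.
\end{proof}

\subsection{Hochster's formula}

The independent sets of $G$ form a simplicial complex $\Delta=\IN(G)$, whose Stanley--Reisner ring is $R_n/I_{[n]}$. The link of a face $F$ is $\lk F=\{F'\subseteq[n]\setminus F\mid F\cup F'\in\Delta\}$. Hochster's formula for local cohomology \cite[Theorem 5.3.8]{BH} gives
\begin{equation}
\label{eq.Hochster}
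d([n])=\min\{|F|+i+1\mid F\in\Delta,\ \wti H_i(\lk F)\ne0\},
\end{equation}
where reduced homology is taken over $\kk$. We need only the following consequences.

\begin{lem}
\label{lem.Hochster}
With the notation above, we have:
\begin{enumerate}
\item $1\le d([n])\le|F|$ for every maximal independent set $F$ of $G$;
\item $d([n])\ge2$ if $n\ge2$ and $\Delta$ is connected;
\item $d([n])\le2$ if $\wti H_1(\Delta)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\wti H_{-1}(\lk F)\neq0$ exactly when $F$ is a facet, and $\emptyset$ is not a facet. This gives (i). The value $1$ occurs in \eqref{eq.Hochster} only if some facet is a single vertex or $\wti H_0(\Delta)\ne0$, which gives (ii). For (iii), take $F=\emptyset$ and $i=1$.
\end{proof}

\section{Invariant chains of edge ideals}
\label{sec.chains}

The monoid $\Inc$ acts on variables by $\pi(x_i)=x_{\pi(i)}$. Let $\Inc_{s,n}=\{\pi\in\Inc\mid\pi(s)\le n\}$. A chain $\Icc=(I_n)_{n\ge1}$ is \emph{$\Inc$-invariant} if $\Inc_{s,n}(I_s)\subseteq I_n$ whenever $s\le n$. Its \emph{stability index} $\ind(\Icc)$ is the least $r$ such that $\Inc_{s,n}(I_s)$ generates $I_n$ whenever $r\le s\le n$.

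\begin{notn}
\label{notn}
From here on, $\Icc$, $r$ and $j_q$ are as in Theorem~\ref{thm.main}, and $G_n$ is the graph on $[n]$ with edge ideal $I_n$. Edges are written as pairs $(k,l)$ with $k<l$. The symbols $N[l]$ and $d(U)$ refer to $G_n$. We put $m=\spi(\Icc)$, the \emph{sparsity index} of $\Icc$, and fix three edges of $G_r$, not necessarily distinct:
\[
(1,a)\ \text{ with } a=j_q,\qquad (b,r),\qquad (u,v)\ \text{ with } v-u=m.
\]
For $n\ge r$ and $1\le k<l\le n$, we say that an edge $(i,j)$ of $G_r$ \emph{produces} the pair $(k,l)$ if
\begin{equation}
\label{eq.produce}
k\ge i,\qquad l-k\ge j-i,\qquad l\le n-r+j.
\end{equation}
\end{notn}

The next lemma is all that we use about the chain.

\begin{lem}[{\cite[Lemma 3.3]{HNT}}]
\label{lem.edges}
Let $n\ge r$. The edges of $G_n$ are the pairs produced by edges of $G_r$. In particular, vertices $k,l$ with $|l-k|<m$ are not adjacent in $G_n$.
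\end{lem}

\begin{proof}
The edges of $G_n$ are the pairs $(\pi(i),\pi(j))$ with $(i,j)\in E(G_r)$ and $\pi\in\Inc_{r,n}$. A map $\pi$ lies in $\Inc_{r,n}$ if and only if the function $t\mapsto\pi(t)-t$ is nonnegative, nondecreasing, and at most $n-r$ at $t=r$. Some function of this kind takes the values $k-i$ at $i$ and $l-j$ at $j$ if and only if $0\le k-i\le l-j\le n-r$. These are the inequalities \eqref{eq.produce}.
\end{proof}

\section{An upper bound for the asymptotic depth}
\label{sec.bound}

We begin with a bound that does not depend on the value of $j_q$.

\begin{prop}
\label{prop.upper}
If $n\ge3r$, then $1\le\depth(R_n/I_n)\le m$.
\end{prop}

\begin{proof}
The interval $F=[r+u+1,r+v]$ has $m$ elements, so it is independent in $G_n$. By Lemma~\ref{lem.Hochster}(i), it suffices to show that every vertex outside $F$ has a neighbor in $F$.

Let $k\le r+u$. If $k\ge u$, then $(u,v)$ produces $(k,r+v)$. If $k<u$, then $(1,a)$ produces $(k,r+v)$, because $r+v-k>r$ and $r+v\le 2r\le n-r$.

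Let $l>r+v$. If $l\le n-r+v$, then $(u,v)$ produces $(r+u+1,l)$. If $l>n-r+v$, then $(b,r)$ produces $(r+u+1,l)$, because $r+u+1>b$ and $l-(r+u+1)>n-2r\ge r$.
\end{proof}

\section{Maximal asymptotic depth}
\label{sec.max}

This section proves the first case of Theorem~\ref{thm.main}.

\begin{thm}
\label{thm.max}
If $j_q=r$ and $n\ge3r$, then $\depth(R_n/I_n)=m$.
\end{thm}

The induction in the proof is made possible by the following lemma.

\begin{lem}
\label{lem.interval}
Suppose that $j_q=r$ and $n\ge3r$. Let $J\subseteq[n]$ be an interval with largest element $l$. Then $L=J\setminus N[l]$ is an independent set of $G_n$ or an interval.
\end{lem}

\begin{proof}
Let $k\in L$ and $k<h<l$. By the definition of $L$, no edge of $G_r$ produces $(k,l)$.

\emph{Case 1}: $l\le n-r$. The last inequality in \eqref{eq.produce} then holds for every $j$, so an edge producing $(k,h)$ would also produce $(k,l)$. Hence $k$ and $h$ are not adjacent, and $L$ is independent.

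\emph{Case 2}: $l>n-r$. The edge $(1,r)$ does not produce $(k,l)$, so $l-k<r-1$ and $k>n-2r\ge r$. The first inequality in \eqref{eq.produce} then holds for every $i$, so an edge producing $(h,l)$ would also produce $(k,l)$. Hence $h\in L$, and $L$ is an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.max}]
By Proposition~\ref{prop.upper}, we need only show that $d([n])\ge m$. We prove, by induction on $|J|$, that
\[
d(J)\ge\min\{|J|,m\}\quad\text{for every interval } J\subseteq[n].
\]
If $|J|\le m$, then $J$ is independent and $d(J)=|J|$. Let $|J|>m$, and put $l=\max J$ and $L=J\setminus N[l]$. The induction hypothesis gives $d(J\setminus\{l\})\ge m$. By Lemma~\ref{lem.edges}, $L$ contains $[l-m+1,l-1]$, so $m-1\le|L|<|J|$. By Lemma~\ref{lem.interval}, either $L$ is independent or the induction hypothesis applies to it. In both cases $d(L)\ge m-1$. Lemma~\ref{lem.delete} now yields $d(J)\ge m$.
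\end{proof}

\section{Minimal asymptotic depth}
\label{sec.min}

It remains to treat $j_q<r$. The following statement contains the second case of Theorem~\ref{thm.main}.

\begin{thm}
\label{thm.min}
Suppose that $j_q<r$.
\begin{enumerate}
\item If $m=1$, then $\depth(R_n/I_n)=1$ for all $n\ge3r$.
\item If $m\ge2$, then $\depth(R_n/I_n)=2$ for all $n\ge2r-4$.
\end{enumerate}
\end{thm}

For (ii), we cut the vertex set into three parts.

\begin{lem}
\label{lem.three}
Suppose that $j_q<r$, $m\ge2$ and $n\ge2r-4$. Then $n\ge r$, and
\[
A=[1,b-1],\qquad B=[b,n-r+a],\qquad C=[n-r+a+1,n]
\]
partition $[n]$ into nonempty intervals. No independent set of $G_n$ meets all three of them.
\end{lem}

\begin{proof}
Since $(1,r)\notin E(G_r)$ and $m\ge2$, we have $3\le a\le r-1$ and $2\le b\le r-2$. So $r\ge4$ and $n\ge r$. Also $n-r+a\ge r-1>b$, so the three intervals are nonempty and partition $[n]$.

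Assume that $\{k,h,l\}$ is independent, with $k\in A$, $h\in B$ and $l\in C$. As $h\le n-r+a$ and $(1,a)$ does not produce $(k,h)$, we have $h-k\le a-2$. As $h\ge b$ and $(b,r)$ does not produce $(h,l)$, we have $l-h\le r-b-1$. Therefore
\[
(n-r+a+1)-(b-1)\le l-k\le(a-2)+(r-b-1).
\]
This says that $n\le2r-5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}]
Part (i) is the case $m=1$ of Proposition~\ref{prop.upper}.

For (ii), let $\Delta=\IN(G_n)$. Since $m\ge2$, each $\{k,k+1\}$ is a face of $\Delta$, so $\Delta$ is connected. The set $\{1,n\}$ is also a face, because only $(1,r)$ could produce $(1,n)$. Writing $\langle k,l\rangle$ for an oriented $1$-simplex, we obtain a cycle
\[
z=\langle1,2\rangle+\langle2,3\rangle+\dots+\langle n-1,n\rangle+\langle n,1\rangle
\]
of $\Delta$. Let $T$ be the boundary of a triangle with vertices $A,B,C$. By Lemma~\ref{lem.three}, sending each vertex of $\Delta$ to the interval containing it defines a simplicial map $\Delta\to T$. The induced chain map sends $z$ to $\langle A,B\rangle+\langle B,C\rangle+\langle C,A\rangle$, which is nonzero in $\wti H_1(T)$. Thus $z$ is not a boundary, and $\wti H_1(\Delta)\ne0$. Parts (ii) and (iii) of Lemma~\ref{lem.Hochster} give $\depth(R_n/I_n)=2$.
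\end{proof}

Theorems~\ref{thm.max} and~\ref{thm.min} together prove Theorem~\ref{thm.main}. We close by showing that the bound $2r-4$ cannot be lowered, and by removing the assumption on $x_1$ and $x_r$.

\begin{ex}
\label{ex.sharp}
Let $r\ge5$, and let $\Icc$ be the chain generated by $I_r=\langle x_1x_{r-1},x_2x_r\rangle$, with $I_n=0$ for $n<r$. Here $j_q=r-1$ and $m=r-2\ge3$. Take $n=2r-5$. The vertex $h=r-2$ differs from every vertex by at most $r-3<m$, so it is isolated in $G_n$. Successive elements of $[n]\setminus\{h\}$ differ by at most $2<m$, so the independence complex on this set is connected. By Lemma~\ref{lem.Hochster}(ii),
\[
\depth(R_n/I_n)=1+d([n]\setminus\{h\})\ge3.
\]
\end{ex}

\begin{rem}
Drop the assumption on $x_1$ and $x_r$. Let $i_1$ and $p$ be the smallest and the largest non-isolated vertex of $G_r$, and put $\wti r=p-i_1+1$. Lemma~\ref{lem.edges} still holds. It shows that the $r-\wti r$ vertices of $G_n$ outside $[i_1,n-r+p]$ are isolated, and each of them adds one to the depth. After all labels are shifted by $1-i_1$, the rest of $G_n$ is given by the rule \eqref{eq.produce} with $(\wti r,\,n-r+\wti r)$ in place of $(r,n)$. Our proofs use only this rule. Hence, for $n\ge r+2\wti r$,
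\[
\depth(R_n/I_n)=r-\wti r+
\begin{cases}
m&\text{if } (i_1,p)\in E(G_r),\\
\min\{m,2\}&\text{otherwise},
\end{cases}
\]
which is the general form of the result in \cite[Theorems 5.1 and 6.1]{HHLNN}.
\end{rem}

\end{document}
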